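\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sub}[1]{\par\medskip{\bf #1}}

\begin{document}

\begin{center}
\large\bf Birationally rigid Fano-Mori fibre spaces\\
over a base of arbitrary dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We consider general fibrations $V\to S$ into Fano complete intersections of index 1, codimension $k\geqslant3$ and dimension $M\geqslant40k$. We show that Pukhlikov's twisting inequality implies their birational superrigidity, whatever the dimension of $S$. Birational rigidity was known for $M$ of order at least $10k^2$ and $\dim S$ of order at most $\frac12M^2$. For $V\subset\PP^m\times\PP^{M+k}$ with $M\geqslant360$ and $m\geqslant4k+3$ we obtain an exact criterion: $V/\PP^m$ is birationally superrigid if and only if $V$ is not a Fano variety.

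Bibliography: 21 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. Fibrations into Fano complete intersections.} The ground field is $\mathbb C$. Fix integers
$$
k\geqslant3,\qquad M\geqslant40k,\qquad 2\leqslant d_1\leqslant\dots\leqslant d_k,\qquad \sum d_i=N=M+k,
$$
and put $\delta=d_1\cdots d_k$. Let $\mathcal P$ be the space of tuples $f=(f_1,\dots,f_k)$ of forms of degrees $d_i$ on $\PP^N$.

Let $S$ be a non-singular projective variety of any positive dimension, $\pi_X\colon X\to S$ the projectivization of a vector bundle of rank $N+1$, and $G_i$ a line bundle on $X$ of degree $d_i$ on the fibres. We assume that the restriction map
$$
\mathcal G=\bigoplus_{i=1}^kH^0(X,G_i)\to\mathcal P
$$
is surjective for every fibre of $\pi_X$. This holds, for instance, if $G_i=d_iH_X+\pi_X^*\Delta_i$, where the relative hyperplane class $H_X$ and the classes $\Delta_i$ are base point free.

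Throughout the paper $V\subset X$ is the zero scheme of a Zariski general element of $\mathcal G$, and $\pi\colon V\to S$ is the projection. It is a Mori fibre space with non-singular total space (Subsection 1.1). When $\dim S$ is large, its special fibres can be reducible, non-reduced, or of dimension greater than $M$.

{\bf Definition 0.1.} The fibre space $V/S$ is {\it birationally superrigid} if the following holds for every birational map $\chi\colon V\dashrightarrow V'$, where $\pi'\colon V'\to S'$ has rationally connected general fibre of positive dimension.

(i) The map $\chi$ is fibre-wise: $\pi'\circ\chi=\chi_S\circ\pi$ for a rational map $\chi_S\colon S\dashrightarrow S'$.

(ii) If $V'/S'$ is a Mori fibre space (projective, $\mathbb Q$-factorial and terminal), then $\chi_S$ is birational and $\chi$ is an isomorphism of the generic fibres.

Our first main result is as follows.

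{\bf Theorem 0.1.} {\it Suppose that for some nef and $\pi$-ample class $H_V$ on $V$}
\begin{equation}\label{twist}
\pi_*(K_V\cdot H_V^M)\ \mbox{\it is pseudoeffective.}
\end{equation}
{\it Then $V/S$ is birationally superrigid.}

By \cite{BDPP}, condition (\ref{twist}) says that $(K_V\cdot\pi^*C\cdot H_V^M)\geqslant0$ for all curves $C$ moving in families that cover $S$. This is the twisting inequality of \cite[Subsection 0.2]{P23}. The birationally rigid fibre spaces constructed in that paper satisfy
$$
M\geqslant\rho(k),\qquad \dim S\leqslant M-k+4+\binom{M-\rho(k)+2}{2},
$$
where $\rho(3)=123$ and $\rho(k)>10k^2+8k$. In particular, $\rho(k)>40k$ for all $k\geqslant3$. Theorem 0.1 makes the first restriction linear in $k$ and removes the second.

\sub{0.2. Products of projective spaces.} Let $X=\PP^m\times\PP^N$ and let $G_i$ have bi-degree $(m_i,d_i)$, $m_i\geqslant0$. With $H_V$ pulled back from $\PP^N$, condition (\ref{twist}) reads
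$$
\sum_{i=1}^k\Bigl(1-\frac1{d_i}\Bigr)m_i\geqslant m+1.
$$
On the other hand, $V/\PP^m$ is not rigid when $\sum m_i\leqslant m$, see \cite[Example 0.1]{P23}. The second main result closes the gap between these inequalities.

{\bf Theorem 0.2.} {\it Assume in addition that $M\geqslant360$ and $m\geqslant4k+3$. Then $V/\PP^m$ is birationally superrigid if and only if $m_1+\dots+m_k\geqslant m+1$, that is, if and only if $V$ is not Fano.}

\sub{0.3. Relative divisorial canonicity.} In \cite{P23} every fibre has to be divisorially canonical, and this is what bounds $\dim S$. We replace that property by an inequality on the total space.

Let $E$ be a prime divisor over $V$ (possibly on $V$), with discrepancy $a(E)$. If $\ord_E$ restricts to $b\cdot\ord_T$ on $\mathbb C(S)$, put $a_S(E)=b\cdot a(T,S)$. If the restriction is trivial, put $a_S(E)=0$.

Let $D$ be an effective divisor on $V$ of {\it degree} $n\geqslant1$, meaning that $D+nK_V$ is pulled back from $S$. Locally over $S$ it is cut out by a form $g$ of degree $n$. Let $\mathfrak r_D\subset\OO_S$ be the ideal generated by the resultants $\Res(f_1,\dots,f_k,g,L_1,\dots,L_M)$, where the $L_j$ run through all linear forms. Put
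$$
r_D(E)=\frac{\ord_E\mathfrak r_D}{n\delta},\qquad \varepsilon=\frac{56+8\ln M+k}{M-11}.
$$
Since $M\geqslant120$ and $k\leqslant M/40$, we have $\varepsilon<1$. For $M\geqslant360$ we have $\varepsilon<\frac13$.

{\bf Theorem 0.3.} {\it For all $D$ and $E$}
\begin{equation}\label{lower}
\tfrac1n\ord_ED\geqslant r_D(E)-\tfrac12a(E).
\end{equation}
{\it If $E$ is exceptional over $V$, then also}
\begin{equation}\label{upper}
\tfrac1n\ord_ED\leqslant r_D(E)+a(E)-(1-\varepsilon)a_S(E).
\end{equation}

No twisting is assumed here. The open subset of $\mathcal G$ for which the theorem holds does not depend on $D$ or $E$.

\sub{0.4. The structure of the paper.} In \S1 we deduce Theorems 0.1 and 0.2 from Theorem 0.3. In \S2 we view $E$ as a point of the generic fibre over a valued field. There we state regularity conditions, which hold only up to a precision $\lambda$ determined by $E$, and reduce Theorem 0.3 to two propositions. The first of them estimates $\ord_ED$ with an error linear in $\lambda$; it is proved in \S4, after preparations in \S3. The second says that $\lambda$ is small compared with $a(E)$; it is proved in \S5.

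\sub{0.5. General remarks.} The closest earlier work is Pukhlikov's paper \cite{P23}. It was preceded by his results on fibrations into hypersurfaces, double spaces and complete intersections of codimension two \cite{P15,P17,P22}, all with a quadratic bound on $\dim S$, and on pencils of complete intersections \cite{P06}. For a single complete intersection see \cite{P01,Zh}.

We take the hypertangent divisors from \cite{P01}, and Proposition 1.1 is a variant of the argument in \cite[\S2]{P23}. The numbers $c_\mu$ of \S5 are a valuative form of the codimensions of sets of jets \cite{ELM}. Lemma 3.1 is integration by parts for the measures of \cite{CL}. Lemma 3.2 uses the join construction familiar from connectedness theorems \cite{FL}. The computation in Lemma 5.2 is modelled on dimension formulas for affine Springer fibres \cite{KV}. Analytic relatives of (\ref{upper}) are the uniform Skoda estimates in degenerating families \cite{DGG,Li}. Those hold with some positive exponent, whereas rigidity needs the exact one.

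We do not prove Theorem 0.1 for {\it every} non-singular $V$. Nor does it include the special fibrations with regular fibres that \cite{P23} also covers. The constants 40 and 360 are not claimed to be optimal.

\section{Fano-Mori fibre spaces}

In this section we assume Theorem 0.3 and prove Theorems 0.1 and 0.2.

\sub{1.1. The Picard group.} By Bertini's theorem $V$ is non-singular. The $k\times N$ matrices of rank $<k$ have codimension $M+1$, so the locus where $\pi$ is not smooth has dimension less than $\dim S$. Hence $V$ is irreducible, and no divisor of $V$ lies over a subset of codimension $\geqslant2$. Moreover, the fibre over a general point of any prime divisor of $S$ is a complete intersection with isolated singularities, so it is integral. The Lefschetz theorem for the generic fibre now gives
$$
\operatorname{Pic}V=\mathbb ZK_V\oplus\pi^*\operatorname{Pic}S.
$$
The Koszul resolution of $\OO_V$ shows that an effective divisor of degree $n$ is cut out, locally over $S$, by a form of degree $n$.

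\sub{1.2. A criterion for superrigidity.}

{\bf Proposition 1.1.} {\it Suppose that $K_{\widetilde V}+\frac1n\widetilde D$ is pseudoeffective for every effective divisor $D$ of degree $n\geqslant1$ and every resolution $\widetilde V\to V$, where $\widetilde D$ is the strict transform. Then $V/S$ is birationally superrigid.}

{\bf Proof.} Let $\widetilde V$ resolve $\chi$. First let $\widetilde D$ be the pull back of a general very ample divisor on $S'$. If its degree $n$ were positive, then $K_{\widetilde V}+\frac1n\widetilde D$ would restrict to a pseudoeffective canonical class on a general fibre over $S'$. That fibre is uniruled, so $n=0$ and $\chi$ is fibre-wise.

Now let $V'/S'$ be a Mori fibre space. Take a general very ample $D'$ on $V'$, with $D'\equiv-n'K_{V'}$ over $S'$. Let $\widetilde D$ be its pull back and $n\geqslant1$ its degree on $V$. Pushing $K_{\widetilde V}+\frac1n\widetilde D$ down to $V'$ gives $n\leqslant n'$. Let $F$ be a general fibre of $\pi$ and $\widetilde F$ its preimage. Then
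$$
K_{\widetilde F}+\tfrac1{n'}\widetilde D|_{\widetilde F}\equiv\sum a(E',V')E'|_{\widetilde F},
$$
where $E'$ runs through the divisors exceptional over $V'$, and all coefficients are positive. Pushing down to $F$, we find that $n=n'$ and that every $E'|_{\widetilde F}$ is exceptional over $F$.

Let $A$ be the pull back to $\widetilde V$ of a general very ample divisor on $S$. Numerically, $A$ is $c\widetilde D$ plus a combination of the $E'$ and of classes from $S'$. Restricting to $\widetilde F$ and pushing down to $F$, we get $c=0$. So the image of $A$ on $V'$ does not dominate $S'$, which forces $\dim S=\dim S'$. Since $\pi'$ has connected fibres, $\chi_S$ is birational.

We have also seen that $\chi$ contracts no divisor of the generic fibre. Both generic fibres are $\mathbb Q$-factorial Fano varieties of Picard number 1. Hence $\chi$ is an isomorphism between them in codimension 1, and therefore an isomorphism. Q.E.D.

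It is enough to check the hypothesis on sufficiently high resolutions. Write $K_V+\frac1nD\sim_{\mathbb Q}\pi^*Y$ and let $\widetilde\pi\colon\widetilde V\to S$ be the projection. Summing over the exceptional divisors, we have
\begin{equation}\label{adj}
K_{\widetilde V}+\tfrac1n\widetilde D\sim_{\mathbb Q}\widetilde\pi^*Y+\sum\bigl(a(E)-\tfrac1n\ord_ED\bigr)E.
\end{equation}

We will use Poisson's formula \cite[Chapter 13]{GKZ} in the following form. If all arguments of a resultant but one have finitely many common zeros $y$, then replacing the remaining argument $h$ by a form $h'$ of the same degree multiplies the resultant by $\prod h'(y)/h(y)$, with multiplicities.

\sub{1.3. Proof of Theorem 0.1.} Let $A$ be a very ample class of degree $j$ on $V$, and $A_1,\dots,A_M$ general members of $|A|$. The divisor $Z=\pi_*(D\cdot A_1\cdots A_M)$ has the local equation $\Res(f,g,A_1,\dots,A_M)$. Its order along $E$ is at least the order obtained when the $A_i$ are replaced by forms with generic coefficients (see Subsection 2.1). By Poisson's formula the latter does not change if these forms are replaced by $j$-th powers of generic linear forms. Therefore
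$$
\ord_E\pi^*Z\geqslant j^Mn\delta\,r_D(E).
$$
By (\ref{upper}) and (\ref{adj}), the class $K_{\widetilde V}+\frac1n\widetilde D$ is the sum of an effective divisor and the pull back of
$$
Y-\frac{Z}{j^Mn\delta}\equiv\frac{\pi_*(K_V\cdot A^M)}{j^M\delta}.
$$
Let the ray of $A$ tend to the ray of $H_V$. By (\ref{twist}), Proposition 1.1 applies. Q.E.D.

\sub{1.4. Proof of Theorem 0.2.} Put $\mu=\sum m_i$ and $h=\sum m_i/d_i\leqslant\mu/2$. Let $H_S$ and $H$ be the hyperplane classes of $S=\PP^m$ and $\PP^N$; pull backs are omitted from the notation. We have $-K_V=H+(m+1-\mu)H_S$, and the projection $V\to\PP^N$ has fibres of positive dimension. So $V$ is Fano exactly when $\mu\leqslant m$. In that case the general fibre of this projection is Fano, and $V/S$ is not superrigid.

Let $\mu\geqslant m+1$. As $m>k$, the Koszul resolution shows that $D$ is cut out by a global form, say of bi-degree $(nl,n)$. The resultants generating $\mathfrak r_D$ span a linear system of degree $n\delta(l+h)$ on $S$. On a resolution $\widetilde S\to S$ of this system write $(l+h)H_S\sim_{\mathbb Q}Q+\Xi$, where $n\delta Q$ is the free part and $n\delta\Xi$ is the fixed part. Put
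$$
\Gamma=(\mu-m-1+l)H_S+\tfrac23K_{\widetilde S/S}-\Xi .
$$
We may assume that $\widetilde V$ maps to $\widetilde S$. We have $r_D(E)=\ord_E\Xi$ and $a_S(E)\geqslant\ord_EK_{\widetilde S/S}$, and the last order vanishes for divisors on $V$. Since $\varepsilon<\frac13$, (\ref{upper}) and (\ref{adj}) show that $K_{\widetilde V}+\frac1n\widetilde D-\Gamma$ is an effective class. So it suffices to prove that $\Gamma$ is pseudoeffective.

Assume that it is not. We have
$$
\tfrac32\Gamma\sim_{\mathbb Q}K_{\widetilde S}+cH_S+\tfrac32Q,\qquad c=m+1+\tfrac32(\mu-h-m-1)\geqslant\tfrac{m+1}4\geqslant k+1.
$$
Represent $cH_S+\frac32Q$ by a klt boundary, using general hyperplanes with small coefficients for $cH_S$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for this pair ends with a $\mathbb Q$-factorial klt pair on a Mori fibre space $S^+\to Z$. The image $\Gamma^+$ of $\Gamma$ is anti-ample over $Z$.

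If $\mathbb Q$-Cartier divisors $B_i$ pass through a point of a $\mathbb Q$-Gorenstein variety at which the boundary $\sum b_iB_i$ is log canonical, then $\sum b_i$ does not exceed the dimension \cite[Theorem 18.22]{K92}. For a klt boundary the inequality is therefore strict. Apply this on transversal sections to the base locus of the transform of $|H_S|$ on $S^+$. That locus has codimension $>c$, hence $\geqslant k+2$. On its complement $S^\circ$ the map to $S$ is a morphism.

A general fibre $W$ of $S^+\to Z$ has dimension at least $k+1$. Otherwise $W\subset S^\circ$, the divisor $H_S|_W$ is ample and Cartier, and $-K_W-jH_S$ is ample for $1\leqslant j\leqslant k+1$. By Kawamata--Viehweg vanishing, the polynomial $\chi(W,-jH_S)$ of degree $\leqslant k$ would have $k+1$ roots. Thus, cutting $W$ by general very ample divisors, we get a projective variety $W'\subset S^\circ$ of dimension $k+1$.

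Let $V^\circ$ be the normalization of the main component of $V\times_SS^\circ$. Apply adjunction $k$ times, starting from $S^\circ\times\PP^N$ and normalizing at each step. The different of an effective divisor is effective \cite[Section 4.1]{K13}, so
$$
a(E)\leqslant\ord_EK_{S^\circ/S}
$$
for every prime divisor $E\subset V^\circ$. By (\ref{lower}), the divisor $\frac1nD-\Xi^++\frac12K_{S^\circ/S}$ is effective on $V^\circ$, where $\Xi^+$ is the image of $\Xi$. As $\mu\geqslant m+1$, the class $H+\Gamma^+$ is effective on $V^\circ$.

The main component of $V^\circ$ over $W'$ is projective of dimension $N+1$ and contains a general point of $V^\circ$. Through that point it contains a curve $C$ contracted in $\PP^N$. Then $(\Gamma^+\cdot C)\geqslant0$, although $C$ maps onto a curve in $W$. This contradiction completes the proof. Q.E.D.

\section{Valuations and regularity conditions}

In this section we reduce Theorem 0.3 to Propositions 2.1 and 2.2.

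\sub{2.1. Valued fields.} A {\it valued field} will mean the algebraic closure $\K$ of a finitely generated extension of $\mathbb C$, with a valuation $\nu\colon\K^*\to\mathbb Q$ extending a positive multiple of a divisorial one. Its valuation ring is $\OO$, and a bar denotes reduction. Fix compatible elements $t^\mu$, $\mu\in\mathbb Q$, with $\nu(t^\mu)=\mu$.

The valuation of a vector is the least valuation of its entries. Points of projective spaces are written as {\it primitive} vectors, that is, vectors of valuation 0. The {\it elementary divisors} of a matrix over $\OO$ are the valuations of the diagonal entries of its Smith form.

{\it Generic constants} are new independent variables, the valuation of a polynomial in them being the least valuation of its coefficients. Adjoining them and taking the algebraic closure gives a valued field, and every extension of valued fields arises in this way. A {\it generic} form, vector or linear combination has new generic constants as coefficients.

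Points may have coordinates in any extension of $\K$. The {\it dimension} $\dim_\K y$ of a point is the transcendence degree of $\bar y$ over the residue field of $\K$. If $\bar y$ lies on the reductions of $j$ generic hyperplanes, defined over $\K'\supset\K$, then
\begin{equation}\label{dim}
\dim_\K y\geqslant\dim_{\K'}y+j.
\end{equation}

\sub{2.2. Widths.} Let $\Omega_\K$ be the $\OO$-module generated by all $da/a$, $a\in\K^*$. As the residue characteristic is zero, it is free with basis $dt/t,du_1,du_2,\dots$, where the $\bar u_i$ form a transcendence basis of the residue field. In particular, the analogous module of a subfield generates a direct summand. This lattice defines the valuation of differential forms, and $\nu(da)\geqslant\nu(a)$.

Let $Z$ be a non-singular complex variety and $z\in Z(\OO)$. The {\it widths} of $z$ are the $\dim Z$ elementary divisors (possibly infinite) of the map $z^*\Omega_Z\to\Omega_\K$. If $z$ is a generic point of $Z$, their sum is the valuation of a local volume form, that is, the log discrepancy of $\nu|_{\mathbb C(Z)}$.

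Now fix $D$ and $E$. Let $\K$ be the algebraic closure of $\mathbb C(V)$, with $\nu$ extending $\ord_E$, and let $\K_S\subset\K$ be the algebraic closure of $\mathbb C(S)$. Trivialize $X$ and the $G_i$ over an affine set $U\subset S$ meeting the centre of $\nu$. The generic point of $V$ becomes a point $(s,x)\in(U\times\PP^N)(\OO)$. From now on $f=f(s)$, and $F=\{f=0\}\subset\PP^N_\K$ is the generic fibre. Put
$$
\varphi(y)=\tfrac1n\nu(g(y)),\quad y\in F,\qquad\mbox{so that}\quad\varphi(x)=\tfrac1n\ord_ED.
$$

Let $\alpha_1\geqslant\alpha_2\geqslant\dots$ be the widths of $s$. They vanish if $\nu$ is trivial on $\K_S$. If $\nu|_{\mathbb C(S)}=b\cdot\ord_T$, then
\begin{equation}\label{aS}
\alpha_1\geqslant b\geqslant1,\qquad a_S(E)=\sum\alpha_j-b.
\end{equation}

Take a standard affine chart in which $x=(x_1,\dots,x_N)$ is integral. Number the coordinates so that the last $k$ columns of the Jacobi matrix of $f$ at $x$ give a maximal minor of the least valuation, and call that valuation $J$. Then $x_1,\dots,x_M$ is a transcendence basis of $\K/\K_S$. Let $\partial_1,\dots,\partial_M$ be the dual derivations and put
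$$
\mathcal T=\bigoplus\OO\partial_i,\qquad
\mathcal D=\{\xi\in\operatorname{Der}(\K/\K_S)\mid\nu(\xi a)\geqslant\nu(a)\ \mbox{for all }a\}\subset\mathcal T.
$$
The lattice $\mathcal D$ is dual to $\Omega_\K/\OO\Omega_{\K_S}$. Choose a basis $\xi_i$ of $\mathcal T$ such that the $t^{w_i}\xi_i$ form a basis of $\mathcal D$, with $w_1\geqslant\dots\geqslant w_M\geqslant0$. The $w_i$ are integers, because both lattices are defined over $\mathbb C(V)$. A local volume form on $V$ is $ds\wedge dx_1\wedge\dots\wedge dx_M$ divided by the chosen minor, so
\begin{equation}\label{discr}
a(E)=\alpha_1+w_1+w_2+w_3+\Delta-J-1,\qquad
\Delta=\sum_{j\geqslant2}\alpha_j+\sum_{i\geqslant4}w_i.
\end{equation}

\sub{2.3. Regularity conditions.} Let $\ell$ be the first coordinate on $\mathcal T$ in the basis $\xi_i$. Evaluating it on $\sum_{i\leqslant M}(y_i-x_i)\partial_i$, we regard it as an integral linear form in $y$ vanishing at $x$. Choose a hyperplane $P\ni x$ in the embedded tangent space of $F$ at $x$ on which $\ell$ vanishes. Thus $P\cong\PP^{M-1}$.

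Let $v_0$ be a generic multiple of $x$, and let $v_1,\dots,v_{M-1}$ be generic integral vectors of $P$. Denote by $\K_1$ the field over which they are defined. Complete them to a basis of the lattice of integral vectors, and let $(y_0:\dots:y_N)$ be the corresponding coordinates. Write
$$
f_i=y_0^{d_i-1}q_{i,1}+y_0^{d_i-2}q_{i,2}+\dots+q_{i,d_i},\qquad\Pi=P\cap\{y_0=0\},
$$
where $q_{i,j}$ is a form of degree $j$ in $y_1,\dots,y_N$. Put $p=M-4$ and fix a rational number
$$
\lambda>\frac{\Delta}{M-11}.
$$

{\bf Proposition 2.1.} {\it The following conditions hold.}

(R1) {\it The elementary divisors of the Jacobi matrix of $f$ at $x$ are less than $\lambda$.}

(R2) {\it If $y\in\PP^N$ and $\dim_\K y\geqslant M+1$, then $\nu(f(y))<\lambda$.}

(R3) {\it Let $P'\cong\PP^{M-1}$ be a linear subspace defined over any $\K'\supset\K$. If $y\in F\cap P'$ and $\dim_{\K'}y\geqslant M-1-2k$, then the elementary divisors of the Jacobi matrix of $f|_{P'}$ at $y$ are less than $\lambda/(2k+2)$.}

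(R4) {\it If $y\in\Pi$ and $\dim_{\K_1}y\geqslant r+3$, where $r\geqslant0$, then among any $p$ of the forms $q_{i,j}$ with $j\geqslant2$ there is one with $\nu(q_{i,j}(y))<\lambda/(2r+1)$.}

{\bf Proof} is given in \S5.

Let $\beta$ be the mean of $\varphi$ over the $\delta$ points in which $F$ meets $M$ generic hyperplanes.

{\bf Proposition 2.2.} {\it The following inequalities hold:}
$$
\beta-(5+\ln M)\lambda\leqslant\varphi(x)\leqslant\beta+w_1+w_2+(56+8\ln M)\lambda.
$$

{\bf Proof} is given in \S4. It uses the next lemma.

\sub{2.4. A neighbourhood of the point $x$.} Put $R_0=\frac12(w_1+w_2)$.

{\bf Lemma 2.1.} {\it If $y\in F$ satisfies $\nu(y-x)\geqslant R_0+\lambda$ and $\nu(\ell(y))\geqslant w_1+\lambda$, then $\varphi(y)=\varphi(x)$.}

{\bf Proof.} We use the affine chart of Subsection 2.2. The lattice $\mathcal L=\mathcal D\cap t^{R_0}\mathcal T$ has the basis $t^{w_1}\xi_1$ and $t^{R_0}\xi_i$, $i\geqslant2$. For $\xi'=\sum b_i\partial_i$ put $\nabla_\xi\xi'=\sum\xi(b_i)\partial_i$. We claim that $\nabla_\xi\xi'\in\mathcal L$ for $\xi,\xi'\in\mathcal L$.

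Clearly $\nabla_\xi\xi'\in t^{R_0}\mathcal T$. Since $\mathcal D$ is closed under brackets, the class of $\nabla_\xi\xi'$ modulo $\mathcal D$ is symmetric and $\OO$-bilinear. So it is enough to consider two cases. If $\xi=t^{R_0}\xi_i$ with $i\geqslant2$, then $\xi\in t^{R_0-w_2}\mathcal D$, whence $\nabla_\xi\xi'\in t^{2R_0-w_2}\mathcal T=t^{w_1}\mathcal T\subset\mathcal D$. If $\xi'=t^{w_1}\xi_1$, then again $\nabla_\xi\xi'\in t^{w_1}\mathcal T$. The claim follows.

For $a\in\K$ let $\partial^ja$ be the symmetric $j$-linear form of its $j$-th partial derivatives. The identity
$$
\partial^{j+1}a(\xi,\eta_1,\dots,\eta_j)=\xi\bigl(\partial^ja(\eta_1,\dots,\eta_j)\bigr)-\sum_i\partial^ja(\eta_1,\dots,\nabla_\xi\eta_i,\dots,\eta_j)
$$
shows by induction that the values of $\partial^ja$ on $\mathcal L$ have valuation $\geqslant\nu(a)$.

After extension of scalars, $u=\sum_{i\leqslant M}(y_i-x_i)\partial_i$ lies in $t^\lambda\mathcal L$. Hence the Taylor series $a\mapsto\sum\frac1{j!}\partial^ja(u,\dots,u)$ converges in the completion and defines a homomorphism over $\K_S$ preserving $\nu$. It takes $x$ to a point $y'\in F$ with $\varphi(y')=\varphi(x)$. The points $y$ and $y'$ have the same first $M$ coordinates, and both are congruent to $x$ modulo $t^\lambda$. On the last $k$ coordinates we get
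$$
0=f(y)-f(y')=(B+t^\lambda B')(y-y'),
$$
where $B$ is the chosen block of the Jacobi matrix and $B'$ is integral. The block $B$ has the same elementary divisors as the whole matrix. By (R1), $B+t^\lambda B'$ is invertible, so $y=y'$. Q.E.D.

\sub{2.5. Proof of Theorem 0.3.} Suppose first that $\alpha_1=w_3=0$. Then $E$ dominates $S$, so $r_D(E)=a_S(E)=0$ and (\ref{lower}) is trivial. The number of vanishing $w_i$ is at most the dimension of the centre of $E$ on the generic fibre. So if $E$ is exceptional, its centre has codimension 2. On a non-singular complete intersection of codimension $k$, a divisor cut out by a form of degree $n$ has multiplicity $\leqslant n$ along every subvariety of dimension $\geqslant k$ (Pukhlikov and Cheltsov, see \cite[Proposition 2.1]{Suz}). Hence $(V,\frac1nD)$ is canonical at the generic point of the centre, which is (\ref{upper}).

Now let $\alpha_1+w_3\geqslant1$. We first show that
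\begin{equation}\label{rbeta}
\beta\leqslant r_D(E)\leqslant\beta+k\lambda.
\end{equation}
By Poisson's formula, $r_D(E)=\beta+\frac1\delta\nu(\Res f')$, where $f'$ is the restriction of $f$ to a generic $\PP^{k-1}$. By (\ref{dim}) and (R2), $\nu(f'(y))<\lambda$ at all points of this subspace. The resultant of $k$ generic combinations of the forms $(f'_i)^{\delta/d_i}$ has valuation $\delta^{k-1}\nu(\Res f')$. Replace these combinations one at a time by $\delta$-th powers of generic linear forms. By Poisson's formula each step lowers the valuation by at most $\delta^{k-1}\cdot\delta\lambda$, and the final resultant is a unit. This proves (\ref{rbeta}).

By (R1), $J\leqslant k\lambda$. Let $\lambda$ tend to $\lambda_0=\Delta/(M-11)$. From (\ref{discr}), (\ref{rbeta}) and Proposition 2.2 we get
$$
a(E)+r_D(E)-\varphi(x)\geqslant\alpha_1+w_3-1+(1-\varepsilon)\Delta\geqslant(1-\varepsilon)a_S(E),
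$$
where the last step uses (\ref{aS}). This is (\ref{upper}). In the same way,
$$
a(E)\geqslant(M-11-k)\lambda_0,\qquad r_D(E)-\varphi(x)\leqslant(5+\ln M+k)\lambda_0.
$$
Since $5+\ln M+k\leqslant\frac12(M-11-k)$, we obtain (\ref{lower}). Q.E.D.

\section{Mean values}

In this section we prove two facts about averages over generic zero-dimensional sections. Here $\K$ is any valued field.

\sub{3.1. Comparison of means.} A {\it potential} is a function $\psi(y)=\frac1n\min_j\nu(g_j(y))$, given by finitely many forms $g_j$ of one degree $n$ over $\K$. A {\it member} of $\psi$ is a generic combination of the $g_j$. Rational constants are potentials, and so is the minimum of two potentials. Potentials are assumed finite at the generic points of the scheme in question.

Let $Y$ be a projective scheme over $\K$ of pure dimension $m$, and let $\psi$ be finite everywhere on $Y$. Denote by $\langle\,\cdot\,\rangle_{\psi,j}$ the mean, with multiplicities, over the intersection of $Y$ with $j$ generic hyperplanes and $m-j$ members of $\psi$. For $j=m$ we write $\langle\,\cdot\,\rangle$.

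{\bf Lemma 3.1.} {\it Suppose that $0\leqslant\psi(y)\leqslant\mu_r$ whenever $y\in Y$ and $\dim_\K y\geqslant r$. If $\chi$ is a difference of two potentials, then}
$$
|\langle\chi\rangle_{\psi,j}-\langle\chi\rangle|\leqslant\mu_j+\dots+\mu_{m-1}.
$$

{\bf Proof.} Let $C$ be the 1-cycle cut out on $Y$ by $r$ generic hyperplanes and $m-1-r$ members of $\psi$. By (\ref{dim}), $0\leqslant\psi\leqslant\mu_r$ on $C$. For potentials $\varphi,\varphi'$, let $[\varphi;\varphi']$ be the mean of $\varphi$ over the zeros on $C$ of a member of $\varphi'$. The members of the potential 0 are generic linear forms.

Let $g,h$ be members of $\varphi,\psi$, and $L,L'$ generic linear forms. The functions $g/L^{\deg g}$ and $h/(L')^{\deg h}$ have disjoint divisors on $C$. Taking valuations in Weil's reciprocity law for them gives
$$
[\varphi;\psi]-[\varphi;0]=[\psi;\varphi]-[\psi;0].
$$
The left hand side is $\langle\varphi\rangle_{\psi,r}-\langle\varphi\rangle_{\psi,r+1}$. On the right, the first term lies in $[0,\mu_r]$ and the second does not depend on $\varphi$. Hence $|\langle\chi\rangle_{\psi,r}-\langle\chi\rangle_{\psi,r+1}|\leqslant\mu_r$. Now sum over $r$. Q.E.D.

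\sub{3.2. Concentration near the mean.} The next lemma takes the place of irreducibility of special fibres. We write $a^\pm=\max(\pm a,0)$.

{\bf Lemma 3.2.} {\it Let $Y\subset\PP^{m+k}_\K$, $m\geqslant k$, be a complete intersection given by a tuple $f$ of $k$ forms over $\OO$. Suppose that the elementary divisors of the Jacobi matrix are less than $\eta$ at every $y\in Y$ with $\dim_\K y\geqslant m-k$. Then for every potential $\varphi$}
$$
\bigl\langle(\varphi-\langle\varphi\rangle)^\pm\bigr\rangle\leqslant(k+1)\eta.
$$

{\bf Proof.} Consider the join $Y*Y=\{(y:y')\mid f(y)=f(y')=0\}$, of dimension $2m+1$. On it the function
$$
\chi=(\varphi(y')-\varphi(y))^+=\varphi(y')-\min(\varphi(y),\varphi(y'))
$$
is a difference of potentials. Let $\mathrm{pr}$ be a tuple of $m+1$ generic linear forms. The potential given by $\mathrm{pr}(y),\mathrm{pr}(y')$ vanishes identically on the join. By Lemma 3.1, $\langle\chi\rangle$ is therefore the mean of $\chi$ over the product of two generic fibres of $\mathrm{pr}|_Y$. By convexity,
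$$
\langle(\varphi-\langle\varphi\rangle)^-\rangle=\langle(\varphi-\langle\varphi\rangle)^+\rangle\leqslant\langle\chi\rangle.
$$

Now take the potential $\psi=\min(\nu(y'-y),\eta)$, given by the forms $y'_i-y_i$ and $t^\eta y_i$. It is positive only at points that reduce to the diagonal, and these have dimension $\leqslant m$. By Lemma 3.1,
$$
\langle\chi\rangle\leqslant\langle\chi\rangle_{\psi,m-k}+(k+1)\eta.
$$
The last mean is taken over the solutions of
$$
y'=y+t^\eta By,\qquad L_1(y)=\dots=L_{m-k}(y)=0,
$$
where the square matrix $B$ and the linear forms $L_i$ are generic. It remains to show that $\varphi(y')\leqslant\varphi(y)$ for each solution.

Let $\K'$ be the algebraic closure of the field generated over $\K$ by the point $y\in Y$, and represent $y$ by a primitive vector over $\K'$. By (\ref{dim}) the hypothesis applies to $y$. So, in suitable integral coordinates over $\K'$, the equations $f(y+t^\eta u)=0$ take the form
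$$
u_i=(\mbox{a polynomial in }u\mbox{ with coefficients of positive valuation}),\quad i\leqslant k.
$$
By the implicit function theorem, the integral solutions are parametrized by the remaining coordinates $u'$, through power series convergent on the closed unit polydisc.

Our solution is $u=By$. The residues $(\bar B,\bar L_i)$ satisfy $m$ independent linear equations over the residue field of $\K'$, namely $\bar u_1=\dots=\bar u_k=0$ and $\bar L_i(\bar y)=0$. That field has transcendence degree $\leqslant m$ over the residue field of $\K$, over which these residues are algebraically independent. Hence they form a generic solution of the linear equations, and the entries of $u'$ are generic constants over $\K'$. For any form $g$ over $\K$, the number $\nu(g(y'))$ is thus the least valuation of a coefficient of a power series with constant term $g(y)$. Therefore $\varphi(y')\leqslant\varphi(y)$. Q.E.D.

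\section{Hypertangent divisors}

In this section we prove Proposition 2.2. We keep the notation of Subsection 2.3 and put $\gamma=\frac12\ln M$.

\sub{4.1. A finite map.} Note that $d_k\geqslant41$. Put $e_i=d_i-1$ for $i<k$ and $e_k=d_k-5$, so that $\sum e_i=p$. We consider the following $M$ forms $\zeta_a$, and assign to each a number $o_a$.
\begin{itemize}
\item The {\it first group} consists of the $k+1$ equations $y_M,\dots,y_N$ of $P$, with $o_a=2$.
\item The {\it second group} consists of the hypertangent forms
$$
h_{i,j}=y_0^{j-1}q_{i,1}+\dots+q_{i,j},\qquad2\leqslant j\leqslant e_i,
$$
with $o_a=j+1$, and of three generic linear forms in $y_1,\dots,y_{M-1}$, with $o_a=1$.
\end{itemize}
They are defined over a field $\K_2\supset\K_1$. In the second group $o_a\leqslant\frac32\deg\zeta_a$. The forms $h_{i,1}=q_{i,1}$ are integral combinations of the first group. Consider the potential
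$$
\psi=\min\bigl(\nu(y_0),\ \min_a\nu(\zeta_a)/\deg\zeta_a\bigr),
$$
given by powers of $y_0$ and of the $\zeta_a$.

{\bf Lemma 4.1.} {\it If $y\in F$ and $\dim_{\K_2}y\geqslant r$, then $\psi(y)<\lambda/(2r+1)$.}

{\bf Proof.} Assume the converse. Modulo $t^{\lambda/(2r+1)}$, the point $y$ is then congruent to a point of $\Pi$ at which the three generic linear forms vanish, together with the $p$ forms $q_{i,j}$, $j\in\{2,\dots,e_i\}\cup\{d_i\}$. By (\ref{dim}) that point has dimension $\geqslant r+3$ over $\K_1$. This contradicts (R4). Q.E.D.

In particular, $y_0$ and the $\zeta_a$ have no common zeros on $F$. So
$$
\Phi=(\zeta_a)\colon F\cap\{y_0=1\}\to\mathbb A^M
$$
is finite and flat, of degree $d_\Phi=\prod d_i\,e_i!$. For $\mathbf w\in\mathbb Q_{\geqslant0}^M$, the {\it fibre of weight} $\mathbf w$ is the fibre of $\Phi$ over the point $(c_at^{\mathbf w_a})$, where the $c_a$ are generic constants. On such a fibre, in primitive coordinates, $0\leqslant\nu(y_0)=\psi<\lambda$.

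Let $G(\mathbf w)$ be the mean of $\varphi-\nu(y_0)$ over this fibre. The norm $\Nm_\Phi(g)=\sum A_\alpha\zeta^\alpha$ is a polynomial, and
\begin{equation}\label{norm}
G(\mathbf w)=\frac1{nd_\Phi}\min_\alpha\bigl(\nu(A_\alpha)+\alpha\cdot\mathbf w\bigr),\qquad\sum_a\alpha_a\deg\zeta_a\leqslant nd_\Phi.
\end{equation}
(In this section $\alpha$ is a multi-index.) Thus, if each $\mathbf w_a$ is increased by at most $\mu\deg\zeta_a$, then $G$ increases by an amount between 0 and $\mu$. The same holds for any potential in place of $\varphi$, by taking a member for $g$. Consequently, the mean of a difference of two potentials changes by at most $\mu$.

The mean over the fibre of weight 0 is $\langle\,\cdot\,\rangle_{\psi,0}$, since $M$ members of $\psi$ cut out a union of such fibres. By Lemma 4.1, the error in Lemma 3.1 for this mean is at most
\begin{equation}\label{err}
\sum_{r=0}^{M-1}\frac\lambda{2r+1}\leqslant(1+\gamma)\lambda.
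\end{equation}

\sub{4.2. The near part of a fibre.} Put $\mathbf w(\rho)=(o_a\rho+\lambda)_a$. In this subsection $y=(y_1,\dots,y_N)$ denotes affine coordinates, so that $x$ is the origin.

{\bf Lemma 4.2.} {\it Let $\rho\geqslant\lambda$. No point $y\in F$ with $\nu(y)=\rho$ satisfies $\nu(\zeta_a(y))\geqslant o_a\rho+\lambda$ for all $a$.}

{\bf Proof.} On $F$ we have $h_{i,j}=-q_{i,j+1}-q_{i,j+2}-\dots$. So at $t^{-\rho}y$ the following would vanish modulo $t^\lambda$: the equations of $P$, the three generic linear forms, and the $p$ forms $q_{i,j+1}$, $1\leqslant j\leqslant e_i$. This contradicts (R4) with $r=0$. Q.E.D.

Only congruences were used, so the lemma also holds over the completion of $\K_2$. Over that field consider the closed polydisc $\mathbb D=\{\nu(\zeta_a)\geqslant\mathbf w(\lambda)_a\}$. Its preimage is an affinoid space \cite{BGR}, finite and flat over $\mathbb D$. The subsets $\{\nu(y)\geqslant\lambda\}$ and $\{\nu(y)\leqslant\lambda\}$ cover it, and are finite unions of affinoid subdomains. By Lemma 4.2 they are disjoint, so they are open and closed. We call them the {\it near} and the {\it far part}.

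Let $\kappa d_\Phi$ be the degree of the near part over $\mathbb D$. The function $h_{i,j}$ vanishes on $F$ at $x$ to order $\geqslant j+1$, for $1\leqslant j\leqslant e_i$. So the local degree of $\Phi$ at $x$ is at least $\prod(e_i+1)!$, and
$$
\kappa\geqslant\frac{d_k-4}{d_k}>\frac9{10}.
$$
The norm factors into power series convergent on $\mathbb D$:
$$
\Nm_\Phi(g)=\Nm_{\rm near}(g)\cdot\Nm_{\rm far}(g).
$$
For $\mathbf w\geqslant\mathbf w(\lambda)$, let $G^\circ(\mathbf w)$ be the mean of $\varphi$ over the near part of the fibre of weight $\mathbf w$. It is given by the formula (\ref{norm}) applied to $\Nm_{\rm near}(g)$, with $\kappa d_\Phi$ in place of $d_\Phi$. In particular, it is non-decreasing.

Fix a rational $R>R_0$. By Lemma 4.2, the near points of the fibre of weight $\mathbf w(\lambda+R)$ satisfy $\nu(y)>\lambda+R$. They also satisfy $\nu(\ell(y))\geqslant2R+3\lambda$, because $\ell$ is an integral combination of the first group. Lemma 2.1 gives
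\begin{equation}\label{box}
\varphi(x)=G^\circ(\mathbf w(\lambda+R)).
\end{equation}

\sub{4.3. The lower bound.} Apply (R3) and Lemma 3.2 to the section of $F$ by a generic $\PP^{M-1}$. Means over that section are means over $F$, so $\langle(\varphi-\beta)^-\rangle\leqslant\lambda/2$.

The function $(\varphi-\beta)^-$ is a difference of potentials, and $\mathbf w(\lambda)_a\leqslant3\lambda\deg\zeta_a$. By Subsection 4.1, its mean over the fibre of weight $\mathbf w(\lambda)$ is at most $\frac12\lambda+(1+\gamma)\lambda+3\lambda$. Hence
$$
\varphi(x)\geqslant G^\circ(\mathbf w(\lambda))\geqslant\beta-\tfrac{10}9(\tfrac92+\gamma)\lambda\geqslant\beta-(5+\ln M)\lambda.
$$

\sub{4.4. The upper bound.} For $\tau\geqslant0$, let $\mathbf w^\tau$ be obtained from $\mathbf w(\lambda)$ by adding $\tau$ to the weights of the first group. Consider the piecewise linear functions
$$
a(\tau)=G(\mathbf w^\tau),\qquad b(\tau)=G^\circ(\mathbf w^\tau).
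$$
By Subsection 4.1,
\begin{equation}\label{a0}
a(\tau)\leqslant a(0)+\tau,\qquad a(0)\leqslant G(0)+3\lambda\leqslant\beta+(4+\gamma)\lambda.
\end{equation}

{\bf Lemma 4.3.} {\it We have $|a(\tau)-b(\tau)|\leqslant\theta$, where $\theta=(4+\frac{10}9\gamma)\lambda$.}

{\bf Proof.} We may take $\tau$ rational. The fibre of weight $\mathbf w^\tau$ lies in the linear section
$$
Y=F\cap\{y_j=c_jt^{3\lambda+\tau}y_0,\ M\leqslant j\leqslant N\}.
$$
Put $\chi=\varphi-\langle\varphi\rangle$, the mean being taken on $Y$. By (R3) and Lemma 3.2, $\langle\chi^\pm\rangle\leqslant\lambda/2$.

On $Y$ the potential $\psi$ is given by $y_0$ and the second group. By Lemma 3.1 and (\ref{err}), passing to the fibre in $Y$ on which the second group has weight 0 costs at most $(1+\gamma)\lambda$. Raising these weights to $(o_a+1)\lambda\leqslant2\lambda\deg\zeta_a$ costs at most $2\lambda$. So over the fibre of weight $\mathbf w^\tau$ the means of $\chi^+$ and $\chi^-$ are at most $I=(\frac72+\gamma)\lambda$.

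With respect to the normalized counting measure on this fibre, the near mean of $\varphi$ minus its total mean equals
$$
\Bigl(\frac1\kappa-1\Bigr)\int_{\rm near}\chi-\int_{\rm far}\chi .
$$
This is at most $I/\kappa$ in absolute value. Finally, $\nu(y_0)$ vanishes on the near part and is less than $\lambda$ on the far part. Therefore $|a-b|\leqslant\frac{10}9I+\frac1{10}\lambda\leqslant\theta$. Q.E.D.

Let $\tau$ be a point where $a$ and $b$ are differentiable. Choose an exponent $\alpha$ giving the minimum in (\ref{norm}) at $\mathbf w^\tau$. Since initial forms multiply, $\alpha=\alpha^\circ+\alpha'$, where $\alpha^\circ$ and $\alpha'$ give the minima for the near and the far norm. Sums over the first group are
$$
\sum\alpha_a=nd_\Phi\,a'(\tau),\qquad\sum\alpha^\circ_a=\kappa nd_\Phi\,b'(\tau).
$$
By the degree bound in (\ref{norm}), sums over the second group satisfy
$$
\sum o_a\alpha_a^\circ\leqslant\tfrac32\sum\alpha_a\deg\zeta_a\leqslant\tfrac32nd_\Phi(1-a'(\tau)).
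$$
Use the exponent $\alpha^\circ$ to bound $G^\circ(\mathbf w(\lambda+R))$ from above. By (\ref{box}) and $\frac3{2\kappa}\leqslant\frac53$ we get
$$
\varphi(x)\leqslant b(\tau)+(2R-\tau)b'(\tau)+\tfrac53R(1-a'(\tau)).
$$
Lemma 4.3 does not control $a'-b'$, so we average over $0\leqslant\tau\leqslant R/3$ and integrate by parts:
$$
\varphi(x)\leqslant\frac6R\int_0^{R/3}b\,d\tau+5\bigl(b(R/3)-a(R/3)\bigr)-6b(0)+5a(0)+\tfrac53R.
$$
By Lemma 4.3 and (\ref{a0}), the first term is at most $2a(0)+\frac13R+2\theta$, the second is at most $5\theta$, and $-6b(0)\leqslant-6a(0)+6\theta$. Hence
$$
\varphi(x)\leqslant2R+a(0)+13\theta\leqslant\beta+2R+\bigl(56+\tfrac{139}9\gamma\bigr)\lambda.
$$
Since $\frac{139}9\gamma<8\ln M$, letting $R$ tend to $R_0$ proves Proposition 2.2. Q.E.D.

\section{Proof of the regularity conditions}

In this section we prove Proposition 2.1.

\sub{5.1. Counting conditions.} Let $Z$ be a non-singular variety, $z\in Z(\OO)$ and $\mu>0$. Put
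$$
c_\mu(z)=\sum\min(w,\mu),
$$
the sum being taken over the widths $w$ of $z$. Then $\mu\dim Z-c_\mu(z)$ is the length of the image of $z^*\Omega_Z$ in $\Omega_\K/t^\mu\Omega_\K$, where $\OO/t^a\OO$ has length $a$. The number $c_\mu(z)$ does not change when the field is extended. For the point $(s,x)$ of $U\times\PP^N$, the definition of $\Delta$ gives
\begin{equation}\label{cs}
c_\mu(s)\leqslant\Delta+\mu,\qquad
c_\mu(s,x)\leqslant c_\mu(s)+k\mu+\sum_i\min(w_i,\mu)\leqslant\Delta+(k+4)\mu.
\end{equation}

Let $Z'\to Z$ be smooth of relative dimension $l$. Let $z$ be defined over $\K'$, and let $z'$ lie over $z$, with $\dim_{\K'}z'\geqslant r$. Then
\begin{equation}\label{chain}
c_\mu(z')\leqslant c_\mu(z)+(l-r)\mu.
\end{equation}
Indeed, the image for $z'$ contains the image for $z$ and $r$ members of a basis complementary to $\Omega_{\K'}$. We call $l-r$ the {\it cost} of passing from $z$ to $z'$.

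{\bf Lemma 5.1.} {\it Let $A(z)\colon\mathcal P\to\mathbb C^c$ be linear maps depending regularly on a point of a non-singular variety $Z$. Let $\Theta$ be their ideal of $c\times c$ minors, and assume that $(Z,\Theta)$ is log canonical. Then for a general $V$ every point $(s,z)\in(U\times Z)(\OO)$ with $\nu(A(z)f(s))\geqslant\mu$ satisfies $c_\mu(s,z)\geqslant c\mu$.}

{\bf Proof.} On $\mathcal G\times U\times Z$ consider the ideal $I$ generated by the $c$ entries of $A(z)f(s)$. They are linear on $\mathcal G$, with the same ideal of minors $\Theta$, because $\mathcal G\to\mathcal P$ is onto. Let $\nu'$ be a divisorial valuation with a centre on this product, and choose a minor of the least valuation. In a local volume form $\omega$, replace the differentials of the corresponding $c$ coordinates of $\mathcal G$ by those of the generators of $I$. This multiplies $\omega$ by the minor. With $\omega_Z$ a local volume form on $Z$, we get
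$$
\nu'(\omega)+\nu'(\Theta)\geqslant c\,\nu'(I)+\nu'(\omega_Z)\geqslant c\,\nu'(I)+\nu'(\Theta).
$$
So $(\mathcal G\times U\times Z,I^c)$ is log canonical. By generic smoothness of a log resolution, so is its fibre over a general point of $\mathcal G$.

Now add generic multiples of $t^\mu$ to \'etale coordinates of $(s,z)$. We obtain a generic point of $U\times Z$ with widths $\min(w,\mu)$, hence with log discrepancy $c_\mu(s,z)$. At this point still $\nu(I)\geqslant\mu$. Q.E.D.

We use the lemma for finitely many families $A$, and for $U$ in a fixed finite cover of $S$. Together with Subsection 1.1, this defines the required open subset of $\mathcal G$.

Given a vector $y$ over an extension of $\K'$, we can form $e$ {\it independent copies} of it by adjoining $e$ copies of the generic constants that define the extension. The copies satisfy the same congruences over $\K'$, and their dimensions add. Before copying, we always multiply a primitive vector by a generic constant. Its dimension then exceeds that of the projective point by 1.

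\sub{5.2. The conditions (R1)--(R3).} In these three cases the linear equations below are independent at every point of $Z$, so $\Theta=\OO_Z$.

Suppose (R1) fails. Then for some primitive vector $b$ of length $k$, the $k+N$ equations
$$
f(x)=0,\qquad\sum b_i\,df_i(x)=0
$$
hold modulo $t^\lambda$. The cost of $b$ is at most $k-1$. By (\ref{cs}) and Lemma 5.1, $(M-3)\lambda\leqslant\Delta$, contrary to the choice of $\lambda$.

Suppose (R2) fails at $y$. Take $M+2$ independent copies of $y$. Each has dimension $\geqslant M+2$ over the preceding ones, so their reductions are linearly independent. Let $Z$ be the variety of linearly independent $(M+2)$-tuples. Each copy costs at most $k-1$ and satisfies $k$ equations modulo $t^\lambda$. So $(M+1)\lambda\leqslant\Delta$, again a contradiction.

Suppose (R3) fails at $y$, and put $\mu=\lambda/(2k+2)$. For some primitive $b$, the covector $\sum b_i\,df_i(y)$ vanishes on $P'$ modulo $t^\mu$. Take $e=\lfloor M/2\rfloor$ independent copies $(u_j,b^j)$ of $(y,b)$ over $\K'$. As $e\leqslant M-2k$, the reductions of the $u_j$ are linearly independent. Complete them by generic vectors $u_{e+1},\dots,u_M$ of $P'$. Let $Z$ parametrize $M$ independent vectors $u_j$ and $e$ non-zero vectors $b^j$. The total cost is at most
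$$
M(k+1)+2ke+(k-1)e.
$$
Modulo $t^\mu$ we have the $e(k+M-e)$ equations
$$
f(u_j)=0,\qquad\sum_ib^j_i\,df_i(u_j)(u_l)=0,\qquad j\leqslant e<l\leqslant M.
$$
They are independent, since in a basis extending the $u_j$ they involve disjoint sets of coefficients of $f$. Lemma 5.1 gives
$$
\bigl(e(M-e-2k+1)-M(k+1)-1\bigr)\mu\leqslant\Delta.
$$
Since $k\leqslant M/40$ and $k+1\leqslant M/30$, the bracket is at least $M^2/6>(2k+2)M$. Thus $M\lambda\leqslant\Delta$, a contradiction.

\sub{5.3. Two determinantal ideals.} For (R4) we need about $2M$ copies. Their conditions are no longer independent everywhere, so we need a bound for a log canonical threshold.

{\bf Lemma 5.2.} {\it Let $C$ be a diagonal $p\times p$ matrix with distinct entries $\tau_j\in\mathbb C$. On the space of $p\times p$ matrices $Y$, let $\Theta_0$ be the ideal of maximal minors of the $p\times2p$ matrix $(Y,CY)$. Then the pair $(\mathbb A^{p^2},\Theta_0^p)$ is log canonical.}

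{\bf Proof.} Let $\nu$ be a divisorial valuation with a centre on $\mathbb A^{p^2}$. For a matrix, write $dY$ for the wedge product of the differentials of its free entries. We must show that $\nu(dY)\geqslant p\,\nu(\Theta_0)$.

After a permutation of columns, Gaussian elimination with pivots of the least valuation gives $Y=TU_+U_-$. Here $T$ is diagonal, $U_+$ and $U_-$ are upper and lower unitriangular, and $U_-$ is integral. The invariant volume form of $GL_p$ is
$$
dY/(\det Y)^p=\pm\,d\log T\wedge dU_+\wedge dU_-.
$$
Put $W=U_+^{-1}CU_+-C$, a strictly upper triangular matrix. Its entry $W_{ij}$ is $(\tau_i-\tau_j)(U_+)_{ij}$ plus a polynomial in entries of $U_+$ closer to the diagonal. So $dW$ is a non-zero constant multiple of $dU_+$, and
$$
\nu(dY)\geqslant p\,\nu(\det Y)+\nu(dW).
$$

Let $W_j$ be the upper left $j\times j$ block of $W$, let $\mathcal M_j=\OO^j+W_j\OO^j$, and let $l_j$ be the length of $\mathcal M_j/\OO^j$. The columns of $(Y,CY)$ span $TU_+\mathcal M_p$, so
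$$
\nu(\Theta_0)=\nu(\det Y)-l_p.
$$
Let $u$ consist of the first $j$ entries of the last column of $W_{j+1}$. Then $\mathcal M_{j+1}=(\mathcal M_j+\OO u)\oplus\OO$, whence $t^{l_{j+1}-l_j}u\in\mathcal M_j$. Express $u$ in a basis of $\mathcal M_j$ whose entries are rational functions of $W_j$. The differentials of these entries disappear in the product with $dW_j$, so
$$
\nu(dW_{j+1})\geqslant\nu(dW_j)-l_j-j(l_{j+1}-l_j).
$$
The sum over $j$ telescopes to $\nu(dW)\geqslant-(p-1)l_p$. Therefore $\nu(dY)\geqslant p\,\nu(\Theta_0)$. Q.E.D.

{\bf Lemma 5.3.} {\it On the space of $2p$-tuples of vectors of $\mathbb A^{p+3}=\mathbb A^4\times\mathbb A^{p-1}$, let $\Theta_2$ be the ideal of $2p\times2p$ minors of the matrix of values of all quadratic monomials. Then $\Theta_2^p$ defines a log canonical pair over a non-empty open subset of $(\mathbb A^4)^{2p}$.}

{\bf Proof.} Write the vectors as $(z_j,y'_j)$. The locus where the pair is not log canonical is closed and invariant under simultaneous scaling of the $y'_j$. So it suffices to find one point with all $y'_j=0$ outside this locus. Restrict to the linear subspace where
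$$
z_j=(u_j,\tau_ju_j,0,0),\qquad z_{p+j}=(0,0,u_{p+j},\tau_ju_{p+j}),\qquad1\leqslant j\leqslant p,
$$
and take the point with all $u_j=1$ and $y'_j=0$. Near it the restricted ideal contains the product of two copies of $\Theta_0$ in disjoint variables. They correspond to the two matrices with rows $(u_j,y'_j)$, for $j\leqslant p$ and for $j>p$. By Lemma 5.2 the restricted ideal has log canonical threshold $\geqslant p$. Restriction to a non-singular subvariety cannot raise the threshold, by inversion of adjunction. Q.E.D.

\sub{5.4. The condition (R4).} Suppose it fails at $y$ for some $r$ and some set of $p$ forms, and put $\mu=\lambda/(2r+1)$. Write $y$ in the basis $v_1,\dots,v_{M-1}$, as a vector of $\mathbb A^{M-1}=\mathbb A^{p+3}$, and take $2p$ independent copies of it over $\K_1$.

Let $Z$ be the product of two varieties. The first consists of the linearly independent tuples $(v_0,\dots,v_{M-1})$. The second is the open set of $2p$-tuples of non-zero vectors at which $\Theta_2^p$ is log canonical. Some four coordinates of $y$ have algebraically independent residues over the residue field of $\K_1$. By Lemma 5.3, applied after a permutation of coordinates, our data form an integral point of $Z$.

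Modulo $t^\mu$ they satisfy the following equations, linear in $f$. There are $kM$ equations
$$
f(v_0)=0,\qquad df(v_0)(v_l)=0,\quad1\leqslant l\leqslant M-1,
$$
and $2p^2$ equations saying that each of the $p$ forms vanishes at each copy. The coefficients of different forms $q_{i,j}|_\Pi$ are disjoint sets of coordinates on $\mathcal P$, and they do not occur in the first $kM$ equations. Evaluation of forms of degree $j\geqslant2$ has an ideal of maximal minors containing $\Theta_2$. To see this, multiply quadrics by a power of a linear form that vanishes at none of the $2p$ vectors. Hence $\Theta\supset\Theta_2^p$, and Lemma 5.1 applies.

Over $(s,x)$, the vectors $v_l$ cost $(M-1)(k+1)$, and each copy of $y$ costs at most $p-1-r$. By (\ref{cs}), (\ref{chain}) and Lemma 5.1,
$$
(kM+2p^2)\mu\leqslant\Delta+\bigl(k+4+(M-1)(k+1)+2p(p-1-r)\bigr)\mu.
$$
Since $p=M-4$, this gives
$$
\Delta\geqslant\bigl((2r+1)M-8r-11\bigr)\mu\geqslant(M-11)\lambda,
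$$
contrary to the choice of $\lambda$. This proves Proposition 2.1, and with it Theorems 0.1--0.3. Q.E.D.

\begin{thebibliography}{99}\small

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, Non-Archimedean analysis. Springer, 1984.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. {\bf 22} (2013), 201--248.

\bibitem{CL} A. Chambert-Loir, Mesures et \'equidistribution sur les espaces de Berkovich. J. Reine Angew. Math. {\bf 595} (2006), 215--235.

\bibitem{DGG} E. Di Nezza, V. Guedj, H. Guenancia, Families of singular K\"ahler-Einstein metrics. arXiv:2003.08178.

\bibitem{ELM} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, Contact loci in arc spaces. Compos. Math. {\bf 140} (2004), 1229--1244.

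\bibitem{FL} W. Fulton, R. Lazarsfeld, Connectivity and its applications in algebraic geometry. Lecture Notes in Math. {\bf 862} (1981), 26--92.

\bibitem{GKZ} I. Gelfand, M. Kapranov, A. Zelevinsky, Discriminants, resultants, and multidimensional determinants. Birkh\"auser, 1994.

\bibitem{K92} J. Koll\'ar et al., Flips and abundance for algebraic threefolds. Ast\'erisque {\bf 211} (1992).

\bibitem{K13} J. Koll\'ar, Singularities of the minimal model program. Cambridge Univ. Press, 2013.

\bibitem{KV} R. Kottwitz, E. Viehmann, Generalized affine Springer fibres. J. Inst. Math. Jussieu {\bf 11} (2012), 569--609.

\bibitem{Li} Y. Li, Uniform Skoda integrability and Calabi-Yau degeneration. arXiv:2006.16961.

\bibitem{P01} A. V. Pukhlikov, Birationally rigid Fano complete intersections. J. Reine Angew. Math. {\bf 541} (2001), 55--79.

\bibitem{P06} A. V. Pukhlikov, Birational geometry of algebraic varieties with a pencil of Fano complete intersections. arXiv:math/0511090.

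\bibitem{P15} A. V. Pukhlikov, Birationally rigid Fano fibre spaces. II. Izv. Math. {\bf 79} (2015), 809--837.

\bibitem{P17} A. V. Pukhlikov, Birational geometry of algebraic varieties fibred into Fano double spaces. Izv. Math. {\bf 81} (2017), 618--644.

\bibitem{P22} A. V. Pukhlikov, Birational geometry of varieties fibred into complete intersections of codimension two. Izv. Math. {\bf 86} (2022), 334--411.

\bibitem{P23} A. V. Pukhlikov, Birationally rigid Fano-Mori fibre spaces. arXiv:2305.16219.

\bibitem{Suz} F. Suzuki, Birational rigidity of complete intersections. arXiv:1507.00285.

\bibitem{Zh} Z. Zhuang, Birational superrigidity and K-stability of Fano complete intersections of index one. arXiv:1802.08389.

\end{thebibliography}

\end{document}
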